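\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Drin}{\operatorname{Drin}}
\newcommand{\Heis}{\operatorname{Heis}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\la}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lYD}{{}^{H}_{H}\mathcal{YD}}
\newcommand{\rYD}{{}_{H}\mathcal{YD}^{H}}
\newcommand{\lmod}[1]{#1\text{-}\mathbf{Mod}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
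\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}

\title{Braided Heisenberg Doubles as Cocycle Twists:\\ A Proof by Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Laugwitz's theorem that the braided Heisenberg double is a 2-cocycle twist of the braided Drinfeld double. The cross relations of both doubles are written as one equation in an ordinary convolution algebra. In this form, their compatibility with the coproduct is a one-line computation. The same equation yields the PBW decomposition, the Hopf algebra structure of the Drinfeld double and the explicit cocycle. No reconstruction theory, graphical calculus or computation with $R$-matrices is required.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Two Hopf algebras in duality give rise to a Drinfeld double \cite{Dri} and to a Heisenberg double. Lu \cite{Lu} showed that, in finite dimensions, the second is obtained from the first by twisting the product on one side with a 2-cocycle. For braided Hopf algebras $C,B$ over a quasitriangular Hopf algebra $H$, the role of the Drinfeld double is taken by Majid's double bosonization \cite{Maj99}. Laugwitz extended Lu's theorem to this situation in \cite[Corollary 3.8.5]{Lau15}. The aim of this paper is to give an elementary proof of that extension.

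The mechanism can be seen for $\mathfrak{sl}_2$. Consider the relation
\[
[E,F]=aK^{-1}-a'K,
\]
which gives the quantum group for $a=a'\neq0$ and its Heisenberg analogue for $a'=0$. We have $\Delta[E,F]=[E,F]\ot K^{-1}+K\ot[E,F]$. If the two tensor factors have parameters $(a,a')$ and $(a',a'')$, the terms involving $a'$ cancel, and the relation with parameters $(a,a'')$ remains. In general there are no primitive generators, and the cross relation involves coproducts and $R$-matrices. We find a form of it in which the cancellation is still visible.

The proof in \cite{Lau15} uses an action of Yetter--Drinfeld modules on Hopf modules, checked by graphical calculus, and passes to algebras by reconstruction theory. In \cite{Lau19}, the theorem is recovered from a general construction of comodule algebras and cocycles over the double, whose Hopf algebra structure is taken from \cite{Maj99}. There, associativity of the double is verified by a direct computation with $R$-matrices.

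Several ideas used below come from earlier work. Doi and Takeuchi \cite{DT} realized the ordinary double as a cocycle deformation of a tensor product. Bespalov and Drabant \cite{BD} treated Majid's double biproduct as a twist. Closest to our approach is that of Masuoka \cite{Mas}, who constructs such deformations for pre-Nichols algebras through biGalois objects, using the diamond lemma and an induction over the defining relations. Doubles of ordinary bialgebras depending on two pairings appear in \cite[Appendix A]{BG}. Families of algebras linked by coproducts are the subject of Bichon's theory of cogroupoids \cite{Bic}, and Grunspan \cite{Gru} placed Kashiwara's algebras in a system of this kind. Working with Yetter--Drinfeld Hopf algebras on both sides of $H$ goes back to \cite[Appendix B]{Maj99} and \cite{Som}.

\subsection{Summary}

The theorem to be proved, Corollary \ref{main} below, states that the product of $\Heis_H(C,B)$ is given in terms of the Hopf algebra $\Drin_H(C,B)$ by
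\[
x\star y=x_1y_1\,\sigma(x_2,y_2),\qquad
\sigma(chb,c'h'b')=\eps(c)\eps(h)\ev(S_C^{-1}c',b)\,\eps(h')\eps(b').
\]
It covers both the quasitriangular and the weakly quasitriangular case of \cite{Lau15}. The Hopf algebras may be infinite-dimensional and ungraded, and $\ev$ may be degenerate.

We attach an algebra $D(p,q)$ to any two pairings $p,q$ of $C$ and $B$. The simplification comes from two linear maps $\mu,\nu$ on $C\ot B$. In terms of a convolution product $*$, the cross relation and the coproduct read
\[
\mu*p_L=q_R*\nu,\qquad \Delta\circ\mu=\mu_R*\mu_L,\qquad \Delta\circ\nu=\nu_R*\nu_L .
\]
These formulas give algebra maps $D(p,r)\to D(p,q)\ot D(q,r)$ in Section \ref{coproduct}, the PBW decomposition in Section \ref{pbw}, and the cocycle in Section \ref{twists}. The only theorem quoted in this argument is the one on ordinary bosonization, which involves no pairing. In particular, the existence of the two doubles on $C\ot H\ot B$ is proved along the way.

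\subsection{Hints on Reading}

Section \ref{categorical} contains the categorical counterpart of the theorem, the action of the Drinfeld center on the Hopf center. It shows the pattern that Section \ref{doubles} follows, but is not used there. A reader who grants the PBW decomposition may also skip Section \ref{pbw}.

\subsection{Notational Conventions}

We work over a field $k$ and assume that antipodes are bijective. Coproducts are written $\Delta(h)=h_1\ot h_2$, with summation omitted. For elements of $C$ and $B$, subscripts refer to the braided coproducts of $C$ and $B$. The product of $B$ is written $b\bullet b'$, and juxtaposition $bb'=b'\bullet b$ is the product of $B^{\mathrm{op}}$.

We need the two standard braided categories $\lYD$ and $\rYD$ of Yetter--Drinfeld modules over a Hopf algebra $H$. Their objects are left $H$-modules with a left coaction $v\mapsto v^{(-1)}\ot v^{(0)}$, respectively a right coaction $v\mapsto v^{[0]}\ot v^{[1]}$, such that
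\begin{align*}
h_1v^{(-1)}\ot h_2\la v^{(0)}&=(h_1\la v)^{(-1)}h_2\ot (h_1\la v)^{(0)},\\
h_1\la v^{[0]}\ot h_2v^{[1]}&=(h_2\la v)^{[0]}\ot (h_2\la v)^{[1]}h_1 ,
\end{align*}
respectively. On $v\ot w$ the action is diagonal, and the coactions are $v^{(-1)}w^{(-1)}\ot v^{(0)}\ot w^{(0)}$ and $v^{[0]}\ot w^{[0]}\ot w^{[1]}v^{[1]}$. The braidings send $v\ot w$ to $v^{(-1)}\la w\ot v^{(0)}$ and to $w^{[0]}\ot w^{[1]}\la v$. Iterated coactions are written $v^{(-2)}\ot v^{(-1)}\ot v^{(0)}$ and $v^{[0]}\ot v^{[1]}\ot v^{[2]}$.

\subsection{Dually Paired Hopf Algebras}

\begin{setting}\label{setting}
Let $H$ be a Hopf algebra, $C$ a Hopf algebra in $\lYD$, and $B$ a Hopf algebra in $\rYD$, such that
\begin{equation}\label{compat}
c^{(-1)}\la b\ot c^{(0)}=b^{[0]}\ot b^{[1]}\la c\qquad (c\in C,\ b\in B).
\end{equation}
A \emph{pairing} is an $H$-linear map $p\colon C\ot B\to k$ with $p(1,b)=\eps(b)$, $p(c,1)=\eps(c)$ and
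\begin{equation}\label{pairing}
p(cc',b)=p(c,b_2)\,p(c',b_1),\qquad p(c,b\bullet b')=p(c_2,b)\,p(c_1,b').
\end{equation}
The \emph{trivial pairing} is $e=\eps\ot\eps$.
\end{setting}

In \cite{Lau15}, $C$ and $B$ are Hopf algebras in a braided category $\cB$, with a morphism $\ev\colon C\ot B\to k$ satisfying these pairing axioms. Two choices of $\cB$ are made.
\begin{enumerate}
\item[(a)] $\cB=\lmod H$ for a quasitriangular Hopf algebra $(H,R)$. Here we put
\[
v^{(-1)}\ot v^{(0)}=R^{(2)}\ot R^{(1)}\la v,\qquad v^{[0]}\ot v^{[1]}=R^{(2)}\la v\ot R^{(1)}.
\]
\item[(b)] $\cB$ consists of the comodules over a dual quasitriangular Hopf algebra $A$ which is perfectly paired with $H$, so that comodules are $H$-modules. A weak quasitriangular structure provides two maps $A\to H$ representing the dual $R$-matrix in either variable. Applied to the $A$-coaction, they give linear maps $V\to H\ot V$ and $V\to V\ot H$. These replace the two expressions in (a), as in \cite[Proposition 3.5.4]{Lau15}.
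\end{enumerate}

\begin{lemma}\label{cases}
Both (a) and (b) are instances of Setting \ref{setting}.
\end{lemma}

\begin{proof}
In both cases, the braiding of $\cB$ is
\[
\Psi(v\ot w)=v^{(-1)}\la w\ot v^{(0)}=w^{[0]}\ot w^{[1]}\la v.
\]
Moreover, $\cB$ contains a faithful $H$-module, namely $H$ in case (a) and $A$ in case (b). An identity in $H\ot V$ or $H\ot H\ot V$ can therefore be tested by letting the $H$-legs act on this module. In this way, the hexagon axioms become coassociativity of the two coactions and their rules for tensor products, and $\Psi_{V,k}=\Psi_{k,V}=\id$ becomes counitality. The $H$-linearity of $\Psi$ becomes the Yetter--Drinfeld conditions, and its naturality says that morphisms are colinear. Hence a Hopf algebra in $\cB$ is one in $\lYD$ and in $\rYD$. Both sides of \eqref{compat} equal $\Psi(c\ot b)$.
\end{proof}

\section{The Categorical Picture}\label{categorical}

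\subsection{Composition of Mixed Centers}

This section proves the categorical action of \cite[Theorem 2.2.14]{Lau15}. The argument is the direct one indicated there, and is included for completeness.

Let $\cM,\cV$ be monoidal categories and $\cB$ a braided one. Fix monoidal functors $F\colon\cM\to\cB$, $F'\colon\cV\to\cB$ and $P\colon\cB\to\cM$ with $FP\cong\id$. Let $G_i\colon\cM\to\cV$ be monoidal functors with $F'G_i\cong F$. These monoidal isomorphisms are suppressed from the notation, as are the associativity constraints, by Mac Lane's coherence theorem.

An object of the \emph{mixed center} $\cZ(G_1,G_2)$ is an object $V$ of $\cV$ with a natural isomorphism $c_X\colon V\ot G_2X\to G_1X\ot V$ such that
\begin{equation}\label{center}
c_{X\ot Y}=(\id\ot c_Y)(c_X\ot\id),\qquad F'(c_{PN})=\Psi_{F'V,N}
\end{equation}
for $X,Y$ in $\cM$ and $N$ in $\cB$. Morphisms are those of $\cV$ which commute with the $c_X$. The relative Drinfeld center is $\cZ(G,G)$, and the relative Hopf center is $\cZ(G,GPF)$.

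\begin{proposition}
The rule $(V,c)\ot(W,d)=\big(V\ot W,(c\ot\id_W)(\id_V\ot d)\big)$ defines functors
\[
\cZ(G_1,G_2)\times\cZ(G_2,G_3)\longrightarrow\cZ(G_1,G_3),
\]
which are associative and unital via the constraints of $\cV$. In particular, the relative Drinfeld center is monoidal and acts on the relative Hopf center.
\end{proposition}

\begin{proof}
At $X\ot Y$, the new isomorphism applies $d_X,d_Y,c_X,c_Y$ in this order. The middle two act on disjoint tensor factors, and exchanging them gives the first condition of \eqref{center}. The second condition is a hexagon axiom for $\Psi$. Tensor products of morphisms are again morphisms. Both bracketings of a triple product carry the same composite of three isomorphisms, so the associativity constraint of $\cV$ is a morphism in the center. The same holds for the unit constraints, with unit $(I,\id)$. The pentagon and triangle axioms are inherited from $\cV$.
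\end{proof}

\section{Braided Drinfeld and Heisenberg Doubles}\label{doubles}

Throughout this section we work in Setting \ref{setting}, and $p,q,r$ denote pairings.

\subsection{Definition of the Mixed Doubles}

We recall the bosonization theorem of Radford and Majid \cite{Rad,Maj94}, see also \cite[Chapter 3]{HS}. The smash product $U^+=C\ot H$, generated by $C$ and $H$, is a Hopf algebra with bijective antipode. It contains $H$ as a Hopf subalgebra, its counit extends that of $C$, and
\begin{equation}\label{plus}
hc=(h_1\la c)h_2,\qquad \Delta(c)=c_1c_2^{(-1)}\ot c_2^{(0)}.
\end{equation}
Reversing the order of all tensor factors turns $B$ into a Hopf algebra in the left Yetter--Drinfeld modules over $H^{\mathrm{cop}}$. So the same theorem gives a Hopf algebra $U^-=B^{\mathrm{op}}\ot H$ with
\begin{equation}\label{minus}
hb=(h_2\la b)h_1,\qquad \Delta(b)=b_1^{[0]}\ot b_2b_1^{[1]}.
\end{equation}
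Let $\widetilde D$ be the free product of $U^+$ and $U^-$ amalgamated over $H$. The two coproducts agree on $H$, so they define an algebra map $\Delta\colon\widetilde D\to\widetilde D\ot\widetilde D$.

Now let $\Gamma=C\ot B$ be the \emph{ordinary} tensor product of the coalgebra $C$ and the co-opposite coalgebra of $B$. For any algebra $U$, the space $\Hom_k(\Gamma,U)$ is an algebra under
\[
(f*g)(c\ot b)=f(c_1\ot b_2)\,g(c_2\ot b_1).
\]
By \eqref{pairing}, a pairing $p$ is invertible in $\Hom_k(\Gamma,k)$, with $p^{-1}(c,b)=p(S_Cc,b)$. For $f\colon\Gamma\to U$, define $f_L\colon\Gamma\to U\ot H$ and $f_R\colon\Gamma\to H\ot U$ by
\[
f_L(c\ot b)=f(c\ot b^{[0]})\ot b^{[1]},\qquad f_R(c\ot b)=c^{(-1)}\ot f(c^{(0)}\ot b).
\]
The coproducts and counits of $B$ and $C$ are colinear, and therefore
\begin{equation}\label{lifts}
f\mapsto f_L\quad\text{and}\quad f\mapsto f_R\quad\text{are unital algebra maps for $*$.}
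\end{equation}
In particular, $p_L$ and $p_R$ are invertible maps $\Gamma\to H$, and $e_L=e_R$ is the unit for $*$.

Finally, define $\lambda,\rho\colon\Gamma\to\widetilde D$ by $\lambda(c\ot b)=\eps(b)c$ and $\rho(c\ot b)=\eps(c)b$. The map $\lambda$ has the inverse $c\ot b\mapsto\eps(b)S_C(c)$. We put
\[
\mu=\lambda^{-1}*\rho\colon\ c\ot b\mapsto S_C(c)\,b,\qquad
\nu=\rho*\lambda^{-1}\colon\ c\ot b\mapsto b\,S_C(c).
\]

\begin{definition}
The \emph{mixed double} $D(p,q)$ is the quotient of $\widetilde D$ by the relations
\begin{equation}\label{cross}
\mu*p_L=q_R*\nu .
\end{equation}
We set $\Drin_H(C,B)=D(\ev,\ev)$ and $\Heis_H(C,B)=D(\ev,e)$.
\end{definition}

Multiplying by $\lambda$ on both sides turns \eqref{cross} into the equivalent relation $\rho*p_L*\lambda=\lambda*q_R*\rho$, that is,
\begin{equation}\label{explicit}
b_2\,b_1^{[1]}\,c_2\;p(c_1,b_1^{[0]})=c_1\,c_2^{(-1)}\,b_1\;q(c_2^{(0)},b_2).
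\end{equation}
For $q=e$ the right-hand side is $cb$. In the cases (a) and (b), the formulas \eqref{plus}, \eqref{minus} and \eqref{explicit} are the presentations of the two doubles in \cite[Propositions 3.5.1 and 3.5.4]{Lau15}.

In case (a), this also agrees with the definition by reconstruction given there. Indeed, a $\widetilde D$-module is an $H$-module with an $H$-linear left $C$-action and an $H$-linear right $B$-action. Evaluated on such a module, \eqref{explicit} is the Yetter--Drinfeld condition of \cite[Section 3.2]{Lau15} for $p=q=\ev$, and the Hopf module condition for $(p,q)=(\ev,e)$.

\subsection{The Coproduct}\label{coproduct}

\begin{lemma}\label{grouplike}
In $\Hom_k(\Gamma,\widetilde D\ot\widetilde D)$, we have $\Delta\circ\mu=\mu_R*\mu_L$ and $\Delta\circ\nu=\nu_R*\nu_L$.
\end{lemma}

\begin{proof}
The coproducts in \eqref{plus} and \eqref{minus} say that
\[
\Delta\circ\lambda=\lambda_L*\lambda_R,\qquad \Delta\circ\rho=\rho_R*\rho_L .
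\]
The maps $\lambda_L$ and $\rho_R$ commute, since $c\ot1$ and $1\ot b$ do. The maps $\lambda_R$ and $\rho_L$ commute as well, because
\begin{align*}
c^{(-1)}b^{[0]}\ot c^{(0)}b^{[1]}
&=(c^{(-1)}\la b^{[0]})\,c^{(-2)}\ot c^{(0)}b^{[1]}&&\text{by \eqref{minus}}\\
&=b^{[0]}c^{(-1)}\ot(b^{[1]}\la c^{(0)})\,b^{[2]}&&\text{by \eqref{compat}}\\
&=b^{[0]}c^{(-1)}\ot b^{[1]}c^{(0)}&&\text{by \eqref{plus}.}
\end{align*}
Exchanging the middle factors and using \eqref{lifts}, we get
\[
\Delta\circ\mu=\lambda_R^{-1}*\lambda_L^{-1}*\rho_R*\rho_L=\mu_R*\mu_L,\qquad
\Delta\circ\nu=\rho_R*\rho_L*\lambda_R^{-1}*\lambda_L^{-1}=\nu_R*\nu_L.\qedhere
\]
\end{proof}

\begin{proposition}\label{descends}
The map $\Delta$ induces algebra maps $D(p,r)\to D(p,q)\ot D(q,r)$.
\end{proposition}

\begin{proof}
Coassociativity of the coactions gives $\Delta\circ p_L=(p_L)_L$ and $\Delta\circ r_R=(r_R)_R$. Also $(q_R)_L=(q_L)_R$, as both send $c\ot b$ to $q(c^{(0)},b^{[0]})\,c^{(-1)}\ot b^{[1]}$. Now compute with values in $D(p,q)\ot D(q,r)$, using \eqref{cross} once in each tensor factor:
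\[
\Delta\circ(\mu*p_L)=\mu_R*(\mu*p_L)_L=\mu_R*(q_R*\nu)_L
=(\mu*q_L)_R*\nu_L=(r_R*\nu)_R*\nu_L=\Delta\circ(r_R*\nu).
\]
Thus $\Delta$ respects the relations of $D(p,r)$.
\end{proof}

\subsection{The PBW Decomposition}\label{pbw}

We use the coproduct to reduce to the case $p=q=e$. This requires three modules, of which the first two are the familiar Fock representations by braided differentiation (cf.\ \cite{Maj99}).

\begin{lemma}\label{modules}
The following formulas define modules.
\begin{enumerate}
\item[(i)] $D(p,e)$ acts on $B$ by $h\cdot v=h\la v$, \ $b\cdot v=v\bullet b$, \ $c\cdot v=p(c,v_1)v_2$.
\item[(ii)] $D(e,q)$ acts on $C$ by $h\cdot v=h\la v$, \ $c\cdot v=cv$, \ $b\cdot v=q(v_2,b)v_1$.
\item[(iii)] $D(e,e)$ acts on $C\ot H\ot B$, where $c$ multiplies $C$ from the left, $b$ multiplies $B$ from the right, and $h\cdot(v\ot h'\ot w)=h_1\la v\ot h_2h'\ot h_3\la w$.
\end{enumerate}
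\end{lemma}

\begin{proof}
In each case we have a left $C$-action and a right $B$-action, by associativity or by \eqref{pairing}. They are $H$-linear, because the products, coproducts and pairings are. So these are $\widetilde D$-modules, and only \eqref{explicit} remains. In (iii) it reads $bc=cb$ and is clear. In (i) and (ii), the bialgebra axioms of $B$ and $C$ together with \eqref{pairing} give
\begin{align*}
c\cdot(v\bullet b)&=p(c,v_1\bullet b_1^{[0]})\,(b_1^{[1]}\la v_2)\bullet b_2
=p(c_1,b_1^{[0]})\;b_2\cdot b_1^{[1]}\cdot c_2\cdot v,\\
b\cdot(cv)&=q(c_2^{(0)}v_2,b)\,c_1(c_2^{(-1)}\la v_1)
=q(c_2^{(0)},b_2)\;c_1\cdot c_2^{(-1)}\cdot b_1\cdot v,
\end{align*}
respectively. These are the required relations.
\end{proof}

Put $T=U^+\ot_HU^-\cong C\ot U^-$. Multiplication identifies $U^-$ with $B\ot H$. It also identifies $U^-$ with $H\ot B$, the inverse being $bh\mapsto h_1\ot S(h_2)\la b$. Hence $T\cong C\ot B\ot H\cong C\ot H\ot B$.

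\begin{proposition}\label{basis}
Multiplication $T\to D(p,q)$ is bijective.
\end{proposition}

\begin{proof}
The image $CBH$ contains $1$ and is stable under left multiplication by $C$ and $H$. By \eqref{cross},
\begin{equation}\label{straighten}
\nu=q_R^{-1}*\mu*p_L .
\end{equation}
As $S_C$ is onto, this shows $BC\subseteq HCBH\subseteq CBH$. So the image is also stable under $B$, and the map is surjective.

For injectivity, it suffices to show that $\Gamma\ot H\to D(p,q)$, $z\ot h\mapsto\mu(z)h$, is injective. Define linear forms $\varphi$ on $D(p,e)$ and $\psi$ on $D(e,q)$ by $x\mapsto\eps(x\cdot1)$, using the modules (i) and (ii). They satisfy
\[
\varphi\circ\mu=p^{-1},\qquad \psi\circ\mu=e,\qquad \varphi(hxh')=\eps(h)\varphi(x)\eps(h'),
\]
and the last rule also holds for $\psi$. Lemma \ref{grouplike} gives $\Delta(\mu(z)h)=\mu_R(z_1)\mu_L(z_2)\Delta(h)$. Therefore the maps obtained from Proposition \ref{descends} act as follows:
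\begin{align*}
(\varphi\ot\id)\Delta&\colon D(p,q)\to D(e,q), & \mu(z)h&\mapsto\mu(z_1)\,p_L^{-1}(z_2)\,h,\\
(\id\ot\psi)\Delta&\colon D(e,q)\to D(e,e), & \mu(z)h&\mapsto\mu(z)h.
\end{align*}
The map $z\ot h\mapsto z_1\ot p_L^{-1}(z_2)h$ is a bijection of $\Gamma\ot H$, with inverse $z\ot h\mapsto z_1\ot p_L(z_2)h$. Hence it is enough to treat $D(e,e)$. In the module (iii), the element $\mu(c\ot b)h$ sends $1\ot1\ot1$ to $S_C(c)\ot h\ot b$. This proves injectivity, since $S_C$ is injective.
\end{proof}

\subsection{Cocycle Twists}\label{twists}

\begin{definition}
A \emph{right 2-cocycle} on a bialgebra $D$ is a linear map $\sigma\colon D\ot D\to k$ with $\sigma(1,x)=\sigma(x,1)=\eps(x)$ and
\[
\sigma(x_1y_1,w)\,\sigma(x_2,y_2)=\sigma(x,y_1w_1)\,\sigma(y_2,w_2).
\]
The \emph{twist} $D_\sigma$ is the space $D$ with the product $x\star y=x_1y_1\,\sigma(x_2,y_2)$.
\end{definition}

Since $H$ is a Hopf subalgebra of $U^+$ and $U^-$, the tensor product coalgebra structure of $U^+\ot U^-$ descends to $T$. From now on, we identify every $D(p,q)$ with the coalgebra $T$ by Proposition \ref{basis}. The maps of Proposition \ref{descends} are multiplicative and extend the coproducts of $U^\pm$, so they all become the coproduct of $T$. Let $m_{pq}$ be the product of $D(p,q)$, and put $\sigma_{pq}=\eps\circ m_{pq}$.

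\begin{theorem}\label{general}
The algebra $D(p,p)$ is a Hopf algebra, $\sigma_{pq}$ is a convolution invertible right 2-cocycle on it, and $D(p,q)=D(p,p)_{\sigma_{pq}}$. Explicitly,
\begin{equation}\label{sigma}
\sigma_{pq}(chb,c'h'b')=\eps(c)\eps(h)\,(q^{-1}*p)(S_C^{-1}c'\ot b)\,\eps(h')\eps(b').
\end{equation}
\end{theorem}

\begin{proof}
In $D(p,q)$, we have $\eps(xuy)=\eps(x)\eps(u)\eps(y)$ for $x\in U^+$, $y\in U^-$ and all $u$, by the definition of $T$. Thus applying $\eps$ to \eqref{straighten} gives $\eps\circ\nu=q^{-1}*p$. Since $bc'=\nu(S_C^{-1}c'\ot b)$, this proves \eqref{sigma}.

In particular $\sigma_{pp}=\eps\ot\eps$, so $D(p,p)$ is a bialgebra by Proposition \ref{descends}. The antipodes of $U^\pm$ agree on $H$, so the rule $S(xy)=S(y)S(x)$, for $x\in U^+$ and $y\in U^-$, is well defined on $T$. It is an antipode, because $S(y_1)S(x_1)x_2y_2=\eps(x)\eps(y)=x_1y_1S(y_2)S(x_2)$.

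For arbitrary $x,y\in T$, Proposition \ref{descends} says that
\[
\Delta\,m_{pr}(x,y)=m_{pq}(x_1,y_1)\ot m_{qr}(x_2,y_2).
\]
As in \cite[Proposition 3.8.4]{Lau15}, we apply the counit to the second factor, and obtain
\begin{equation}\label{twist}
m_{pr}(x,y)=m_{pq}(x_1,y_1)\,\sigma_{qr}(x_2,y_2).
\end{equation}
The case $q=p$ shows that $m_{pr}$ is the product $\star$ of $D(p,p)$ twisted by $\sigma_{pr}$. Applying $\eps$ to the unit and associativity laws of this product gives the cocycle conditions. Finally, applying $\eps$ to \eqref{twist} shows that $\sigma_{pr}$ is the convolution product of $\sigma_{pq}$ and $\sigma_{qr}$. Hence $\sigma_{qp}$ is inverse to $\sigma_{pq}$.
\end{proof}

\begin{corollary}[Laugwitz]\label{main}
Let $C,B$ be dually paired braided Hopf algebras in the quasitriangular case (a) or the weakly quasitriangular case (b). Then $\Drin_H(C,B)$ is a Hopf algebra on $C\ot H\ot B$, and $\Heis_H(C,B)$ is its twist by the right 2-cocycle
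\[
\sigma(chb,c'h'b')=\eps(c)\eps(h)\ev(S_C^{-1}c',b)\,\eps(h')\eps(b').
\]
The coproduct makes $\Heis_H(C,B)$ a left $\Drin_H(C,B)$-comodule algebra. Consequently, the monoidal category $\lmod{\Drin_H(C,B)}$ acts on $\lmod{\Heis_H(C,B)}$ by tensor product.
\end{corollary}

\begin{proof}
By Lemma \ref{cases}, Theorem \ref{general} applies with $(p,q)=(\ev,e)$. The coaction is the case $(p,q,r)=(\ev,\ev,e)$ of Proposition \ref{descends}. It is coassociative and counital because it is the coproduct of $T$.
\end{proof}

\begin{example}
Let $t\in k^\times$ with $t^2\neq1$, and $H=k[K^{\pm1}]$. Take $C=k[E]$ and $B=k[F]$ with primitive generators, with actions $K\la E=t^2E$, $K\la F=t^{-2}F$, and with coactions $E\mapsto K\ot E$, $F\mapsto F\ot K^{-1}$. At $E\ot F$, the relation \eqref{explicit} reads
\[
EF-FE=p(E,F)K^{-1}-q(E,F)K .
\]
For $\ev(E,F)=(t^{-1}-t)^{-1}$, the Drinfeld double is $U_t(\mathfrak{sl}_2)$. We have $\sigma(F,E)=-\ev(E,F)$, so that $E\star F=EF$ and $F\star E=FE-\ev(E,F)K$. Hence
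\[
E\star F-F\star E=\frac{K^{-1}}{t^{-1}-t},
\]
which is the cross relation of the Heisenberg double.
\end{example}

\end{document}
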